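# Minimal polynomial dynamics on the p-adic integers: all primes, and coefficients in $\mathbb Q_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Paccaut characterized the minimal polynomials on $\mathbb Z_3$ by their coefficients, and asked whether a general condition for all primes $p>3$ is tractable. We give one. It consists of two determinantal congruences, with no case distinction and no iterates. We then drop the assumption that the coefficients are integral. For polynomials over $\mathbb Q_p$ preserving $\mathbb Z_p$ we prove a minimality criterion, under a tameness hypothesis when $p$ is odd. It reduces to an explicit finite test when there is no critical point. This limit is sharp: for every $p$ we construct a minimal polynomial which is not injective, is conjugate to a subshift, and whose minimality no congruence condition can certify.

## 1. Previous and new results

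A map is *minimal* if all its forward orbits are dense. We write $f^i$ for powers, $f^{\circ i}$ for iterates, $v$ for the $p$-adic valuation and $\mu$ for Haar probability measure on $\mathbb Z_p$. A polynomial $f\in\mathbb Z_p[x]$ is *transitive mod $p^n$* if it induces a cycle of length $p^n$ on $\mathbb Z/p^n\mathbb Z$.

### What was known

We use two known facts about $f\in\mathbb Z_p[x]$. They are proved in [DP, Theorem 6, Lemma 8, Proposition 9], following Larin [La] and DesJardins–Zieve [DZ].

* **(K1)** Suppose $f$ is transitive mod $p$. Then it is transitive mod $p^2$ if and only if $(f^{\circ p})'(0)\equiv1 \pmod p$ and $f^{\circ p}(0)\not\equiv0\pmod{p^2}$.
* **(K2)** $f$ is minimal if and only if it is transitive mod $p^2$ (for $p\ge5$) or mod $p^3$ (for $p=2,3$). It is then conjugate to $x\mapsto x+1$.

Coefficient criteria are due to Larin [La] for $p=2$, Durand–Paccaut [DP] for $p=3$ (four cases), and Kim–Kwon–Song [KKS] for $p=5$ (six cases).

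For general $p$, the best coefficient criteria I know are those of Jeong [J1, J2] and Jeong–Ko–Kwon–Kwon [JKKK]. There one first prescribes one of the $(p-1)!$ possible cycles mod $p$, and then derives conditions belonging to that cycle.

Beyond integral coefficients, Anashin [An] treats 1-Lipschitz polynomials over $\mathbb Q_p$. Diao and Silva [DS] show that a locally 1-Lipschitz rational map is minimal if and only if it induces a single cycle at every sufficiently fine level. We make no Lipschitz assumption.

### A coefficient criterion for every prime

For $g=\sum g_mx^m$ and $1\le j\le p-1$, put
$$A_0(g)=g_0,\qquad A_j(g)=\sum_{\substack{m\ge1\\ m\equiv j\ (p-1)}}g_m,\qquad D_j(g)=\sum_{\substack{m\ge1\\ m\equiv j\ (p-1)}}m\,g_m .$$
For $p=3$ these are, up to indexing, the sums used in [DP]. For $f=\sum a_mx^m$, put $P_i=f^i-x^i$ and define
$$\Lambda(f)=\det\big(A_j(f^if')\big)_{0\le i,j\le p-1},$$
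$$\Delta(f)=\det\big(A_0(P_i),\dots,A_{p-1}(P_i),\,D_1(P_i),\dots,D_{p-1}(P_i)\big)_{1\le i\le 2p-1}.$$

**Theorem A.** *Let $p\ge5$. A polynomial $f\in\mathbb Z_p[x]$ of any degree is minimal on $\mathbb Z_p$ if and only if*
$$\Lambda(f)\equiv1\pmod p\qquad\text{and}\qquad\Delta(f)\not\equiv0\pmod{p^2}.$$
*For every prime $p$, these two conditions are equivalent to transitivity mod $p^2$.*

Together with [La] and [DP], this covers all primes.

Note that $\sum A_j(g)x^j$ is the remainder of $g$ modulo $x^p-x$, and that $D_j(g)=A_j(xg')$. The remainder of $f'$ is
$$a_1+\sum_{j=2}^{p-1}D_j(f)x^{j-1}+(D_1(f)-a_1)x^{p-1}.$$
Hence $\Lambda$ and $\Delta$ are integer polynomials in the $2p$ linear forms $a_0,a_1,A_j(f),D_j(f)$, where $1\le j\le p-1$. These polynomials depend only on $p$, and have degrees at most $p(p+1)/2$ and $p(2p-1)$.

For example, $f=x+a$ gives $\Lambda=1$ and $\Delta=\pm(p-1)^{p-1}(2p-1)!\,a^{2p-1}$.

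### Coefficients in $\mathbb Q_p$

Let $\operatorname{Int}(\mathbb Z_p)=\{f\in\mathbb Q_p[x]:f(\mathbb Z_p)\subset\mathbb Z_p\}$. A *critical point* always means a zero of $f'$ **in $\mathbb Z_p$**. The *local degree* at $c$ is the multiplicity of $c$ as a root of $f-f(c)$.

Such an $f$ need not induce a map mod $p^n$. It does define a directed graph $\Gamma_n(f)$ on $\mathbb Z/p^n\mathbb Z$, with an edge from $x\bmod p^n$ to $f(x)\bmod p^n$ for each $x\in\mathbb Z_p$. Consider the conditions
$$(\mathrm I)\quad\int_{\mathbb Z_p}|f'|\,d\mu=1,\qquad\qquad(\mathrm T_n)\quad\Gamma_n(f)\text{ is strongly connected}.$$

**Theorem B.** *Let $p$ be any prime and let $f\in\operatorname{Int}(\mathbb Z_p)$ be nonconstant.*

1. *Suppose that $p=2$, or that no critical point has local degree divisible by $p$. Then $f$ is minimal if and only if $(\mathrm I)$ holds and $(\mathrm T_n)$ holds for all $n$.*
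2. *Suppose that $f$ has no critical point. Choose an integer $b\ge0$ with $p^bf\in\mathbb Z_p[x]$ and $v(f')\le b$ on $\mathbb Z_p$. Put $r=2b+1$ and $n=2bp^r+4$. Then $f$ is minimal if and only if $\sum_{a=0}^{p^r-1}|f'(a)|=p^r$ and $(\mathrm T_n)$ holds for this one $n$.*
3. *If $f$ is minimal and $c$ is a critical point, then $f-f(c)$ has at least three distinct roots in $\mathbb Z_p$, and all its roots in $\mathbb Z_p$ have odd multiplicity at least $3$.*

The test in (2) is finite, since the integers $0\le x<p^{n+b}$ give all edges of $\Gamma_n(f)$. It depends only on the coefficients modulo $p^n\mathbb Z_p$. Parts (2) and (3) together decide minimality whenever $f'$ is squarefree, and whenever $\deg f\le8$.

**Theorem C.** *For a minimal $f\in\operatorname{Int}(\mathbb Z_p)$, the following are equivalent:*

* *(i) $f$ has no critical point;*
* *(ii) $f$ is injective on $\mathbb Z_p$;*
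* *(iii) $f$ is conjugate to translation by $(1,1)$ on $\mathbb Z/m\mathbb Z\times\mathbb Z_p$, for some $m$ prime to $p$;*
* *(iv) for some $n$, every polynomial in $f+p^n\mathbb Z_p[x]$ is minimal.*

*A positive integer $m$ prime to $p$ occurs in (iii) if and only if $m\equiv1\pmod{p-1}$.*

These conditions can fail.

**Theorem D.** *For every prime $p$ there is $F\in\mathbb Q[x]\cap\operatorname{Int}(\mathbb Z_p)$ such that $F+t$ is minimal for exactly one $t\in\mathbb Z_p$. For that $t$, the map $F+t$ is not injective and is conjugate to a one-sided subshift on $2p-1$ symbols.*

So no finite set of congruences on the coefficients characterizes minimality in $\operatorname{Int}(\mathbb Z_p)$, even within this one-parameter family. The infinitely many levels in Theorem B(1) are necessary.

I do not know whether B(1) remains true when $p$ is odd and divides a local degree.

## 2. Proof of Theorem A

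Studying a map of $\mathbb F_p$ through the coefficients of its powers goes back to Hermite's criterion; see [MMW] for the matrix form. The new point is that a single determinant, read mod $p^2$, detects both the cycle structure and the displacement in (K1).

Let $\Omega\subset\mathbb Z_p$ be the set of the $p$ roots of $x^p-x$, and let $\Omega^*=\Omega\setminus\{0\}$. For $a\in\Omega$ write
$$f(a)=\sigma(a)+pe_a,\qquad\sigma(a)\in\Omega,\quad e_a\in\mathbb Z_p.$$
Thus $\sigma$ is the map induced by $f$ mod $p$. For any polynomial $g$,
$$g(a)=\sum_{j=0}^{p-1}A_j(g)a^j\quad(a\in\Omega),\qquad g'(a)=\sum_{j=1}^{p-1}D_j(g)a^{j-1}\quad(a\in\Omega^*).\tag{1}$$
Both Vandermonde matrices in (1) have unit determinant.

**The determinant $\Lambda$.** By (1),
$$\Lambda(f)\det(a^i)_{i,a}=\det\big(f(a)^i\big)_{i,a}\prod_{a\in\Omega}f'(a).$$
So $\Lambda(f)\equiv0\pmod p$ if $\sigma$ is not a permutation. Otherwise
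$$\Lambda(f)\equiv\operatorname{sgn}(\sigma)\prod_{a\in\Omega}f'(a)\pmod p.\tag{2}$$
Both sides of the claimed equivalence therefore force $\sigma$ to be a permutation. Assume this from now on.

**The determinant $\Delta$.** Let $W=\bigoplus_{i=1}^{2p-1}\mathbb Z_px^i$. By (1), $\Delta(f)$ is, up to a unit, the determinant of the following $2p-1$ linear forms on $W$:
$$\ell_a(h)=h(f(a))-h(a)\quad(a\in\Omega),\qquad \ell'_a(h)=h'(f(a))f'(a)-h'(a)\quad(a\in\Omega^*).$$

By the Chinese remainder theorem,
$$\mathbb Z_p[x]/(x^p-x)^2\cong\prod_{a\in\Omega}\mathbb Z_p[x]/(x-a)^2.$$
Hence $u_a=h(a)$ for $a\in\Omega^*$, together with $w_a=h'(a)$ for $a\in\Omega$, are $\mathbb Z_p$-coordinates on $W$. Put $u_0=0$. Taylor's formula gives
$$\ell_a\equiv u_{\sigma(a)}-u_a+pe_aw_{\sigma(a)}\pmod{p^2},\qquad \ell_a'\equiv f'(a)w_{\sigma(a)}-w_a\pmod p.$$

In each cycle of $\sigma$, replace one form $\ell_a$ by the sum of the $\ell_a$ over that cycle. This does not change the determinant, and each sum is divisible by $p$. So if $\sigma$ has at least two cycles, then $p^2\mid\Delta(f)$ and both sides of the equivalence fail.

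Now suppose $\sigma$ is a $p$-cycle. Put $t_i=\sigma^{\circ i}(0)$, so that $t_0=t_p=0$. Put $\pi_i=\prod_{l=i}^{p-1}f'(t_l)$, with $\pi_p=1$. Write $f^{\circ i}(0)=t_i+py_i$. Then $y_0=0$ and $y_{i+1}\equiv e_{t_i}+f'(t_i)y_i\pmod p$. Hence
$$f^{\circ p}(0)/p=y_p\equiv\sum_{i=0}^{p-1}e_{t_i}\pi_{i+1}\pmod p.\tag{3}$$

Replace $\ell_0$ by $\sum_a\ell_a=p\ell_*$, where $\ell_*\equiv\sum_ae_aw_{\sigma(a)}\pmod p$. Then $p^2\nmid\Delta(f)$ if and only if the system
$$\ell_a=\ell_a'=0\quad(a\in\Omega^*),\qquad\ell_*=0$$
has only the zero solution over $\mathbb F_p$. We solve it:

* The equations $\ell_a=0$ say that every $u_a$ vanishes.
* The equations $\ell'_a=0$ say that $w_{t_i}=\pi_iw_0$ for $1\le i\le p-1$.
* By (3), the last equation then reads $y_pw_0=0$.

Thus $p^2\nmid\Delta(f)$ if and only if $p^2\nmid f^{\circ p}(0)$.

Finally, $\operatorname{sgn}(\sigma)=(-1)^{p-1}\equiv1\pmod p$, so (2) gives $\Lambda(f)\equiv(f^{\circ p})'(0)\pmod p$. The theorem follows from (K1) and (K2). ∎

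## 3. Preliminaries

The ball $a+p^m\mathbb Z_p$ has *depth* $m$. It is the *parent* of its $p$ *children*, the sub-balls of depth $m+1$.

A *similarity* multiplies all distances by a positive constant. A similarity on a ball maps it onto a ball, because an isometry of $\mathbb Z_p$ into itself is surjective. We use Hensel's lemma in this form: if $P\in\mathbb Z_p[z]$ and $P'(a)$ is a unit, then $P$ maps $a+p\mathbb Z_p$ isometrically onto $P(a)+p\mathbb Z_p$.

Condition $(\mathrm T_n)$ says that no nonempty proper union $Y$ of balls of depth at most $n$ satisfies $f(Y)\subset Y$. Taking complements, no such $Y$ satisfies $f^{-1}(Y)\subset Y$ either.

If $c$ has local degree $k\ge1$, there is $\lambda\in\mathbb Q_p^\times$ such that, for all large $m$,
$$f(c+p^mz)=f(c)+\lambda p^{km}z^ku(z)\quad\text{for some }u\in1+p\mathbb Z_p[z].\tag{4}$$
In particular, $f$ is a similarity of ratio $|f'|$ near each noncritical point.

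**Lemma 1.** *Let $f\in\operatorname{Int}(\mathbb Z_p)$ be nonconstant, and let $R$ be its set of noncritical points.*

* *(a) If $f$ is surjective, then $(\mathrm I)$ holds if and only if $f$ is injective on $R$.*
* *(b) If $f$ is minimal, then it is surjective and satisfies $(\mathrm I)$ and every $(\mathrm T_n)$.*
* *(c) If $f$ is surjective and satisfies $(\mathrm I)$, then the conclusion of Theorem B(3) holds at every critical point.*

*Proof.* (a) Partition $R$ into countably many balls $B$ on which $f$ is a similarity. Then $\int|f'|\,d\mu=\sum\mu(f(B))$. The balls $f(B)$ cover all but finitely many points. So the sum is $1$ exactly when they are disjoint.

(b) Surjectivity and $(\mathrm T_n)$ are immediate. For $(\mathrm I)$ we use a standard argument on minimal maps [KST]. If two points of $R$ had the same image, there would be disjoint balls $U,U'$ with $f(U)=f(U')$. The compact set $K=\mathbb Z_p\setminus U$ would then satisfy $f(K)=\mathbb Z_p$. Taking successive preimages, $K$ would contain arbitrarily long orbit segments. By compactness it would contain a whole orbit, contradicting minimality.

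(c) Let $c$ be critical, and let $c_i\in\mathbb Z_p$ be the roots of $f-f(c)$, with multiplicities $k_i$.

If $k_i=1$, a small ball around $c_i$ maps onto a neighbourhood of $f(c)$. That neighbourhood also contains images of noncritical points near $c$, contradicting (a).

If $k_i$ is even, extracting a $k_i$-th root near $c_i$ gives $f-f(c)=\lambda_i\xi^{k_i}$, where $\xi$ is a local analytic coordinate. Points with opposite small values of $\xi$ again contradict (a). So every $k_i$ is odd and at least $3$.

By surjectivity and compactness, the images of small neighbourhoods of the $c_i$ cover a neighbourhood of $f(c)$. By (4), the progressions $v(\lambda_i)+k_i\mathbb N$ therefore contain all large integers. Hence $\sum1/k_i\ge1$, and there are at least three roots. ∎

This proves Theorem B(3), and necessity in B(1).

## 4. Proof of Theorem B

### Sufficiency in part (1)

Assume $(\mathrm I)$ and every $(\mathrm T_n)$. The image of $f$ is dense and compact, so $f$ is surjective. By Lemma 1, $f$ is injective on $R$ and all local degrees are odd. Hence all local degrees are prime to $p$, also when $p=2$.

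As in Denjoy's theorem for circle maps, we study the gaps of a minimal set. Tameness plays the same role as in Benedetto's theorem on wandering domains [Be].

For a ball $B$, let $\phi(B)$ be the smallest ball containing $f(B)$. Fix a depth so large that every ball $B$ of at least that depth has the following three properties. Call these balls *small*.

* If $B$ contains no critical point, then $f$ is a similarity from $B$ onto $\phi(B)$.
* If $B$ contains a critical point $c$, then $f$ maps the $p-1$ children of $B$ not containing $c$, by similarities, onto the $p-1$ children of $\phi(B)$ not containing $f(c)$.
* The ball $\phi(B)$ contains at most one critical value.

For the second property, apply Hensel's lemma to (4) at units $z$, using $p\nmid k$. Distinct children have distinct images by injectivity on $R$. This also gives the first property near the critical points, and compactness gives it elsewhere. The third follows from uniform continuity.

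*The map $\phi$ is injective on small balls.* Indeed, choose a child of $\phi(B)$ containing no critical value. Its full preimage is a child of $B$, and this determines $B$.

Let $M$ be a minimal nonempty closed set with $f(M)\subset M$. We must show that $M=\mathbb Z_p$.

**Step 1. If a ball $B$ meets $M$, the diameters of the balls $\phi^{\circ j}(B)$ do not tend to $0$.**

Suppose they do. A point of $B\cap M$ returns to $B$ infinitely often, so $\phi^{\circ q}(B)\subset B$ for some $q\ge1$. Then $Y=\bigcup_{0\le j<q}\phi^{\circ j}(B)$ satisfies $f(Y)\subset Y$, so $Y=\mathbb Z_p$. Therefore
$$\mathbb Z_p=f^{\circ m}(Y)\subset\bigcup_{0\le j<q}\phi^{\circ(m+j)}(B).$$
The measure of the right side tends to $0$ as $m\to\infty$, a contradiction.

**Step 2. We have $f^{-1}(M)=M$.**

Suppose $x\notin M$ and $f(x)\in M$. Infinitely many small balls $B$ contain $x$ and miss $M$. For each of them form the sequence $B,\phi(B),\phi^{\circ2}(B),\dots$, stopping at the first ball that is not small.

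In each sequence, only the first term misses $M$. Since $\phi$ is injective on small balls, it follows that no ball occurs twice, either in one sequence or in two different ones.

Only finitely many balls are not small, so some sequence is infinite. Its terms are distinct, so their diameters tend to $0$. This contradicts Step 1 for $\phi(B)$.

**Step 3. We have $M=\mathbb Z_p$.**

Suppose not. The complement of $M$ is partitioned into maximal balls, which we call *gaps*. Call a gap *regular* if it contains no critical point and its parent is small. Only finitely many gaps are irregular.

Let $G$ be a regular gap with parent $P$. Then $f(G)$ is a child of $\phi(P)$. It misses $M$ by Step 2, whereas $P$ and $\phi(P)$ meet $M$. So $f(G)$ is a gap with parent $\phi(P)$. By Step 1 applied to $P$, the sequence $G,f(G),f^{\circ2}(G),\dots$ must repeat or reach an irregular gap.

The image of an irregular gap is compact and misses $M$, so finitely many gaps cover it. Take a nonempty finite family of gaps that contains all irregular gaps and covers their images. For each regular member, add its successive images up to the first repeated or irregular one.

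The union $Y$ of this finite family is nonempty, misses $M$, and satisfies $f(Y)\subset Y$. This contradicts some $(\mathrm T_n)$. ∎

### Part (2)

Steps 1 and 2 below are a quantitative form of the elliptic/hyperbolic dichotomy for tree almost automorphisms [LW, GL].

The Taylor coefficients of $f$ at any $a\in\mathbb Z_p$ have valuation at least $-b$, and $-b\le v(f'(a))\le b$. Hence, for $m\ge r$,
$$f(a+p^mz)=f(a)+p^mf'(a)\,z\,u(z),\qquad u\in1+p\mathbb Z_p[z].\tag{5}$$
So $f$ maps this ball by a similarity onto a ball of depth $m+v(f'(a))$, and $|f'|$ is constant on it. The sum condition is therefore exactly $(\mathrm I)$, and necessity follows from Lemma 1.

Conversely, assume $(\mathrm I)$ and $(\mathrm T_n)$. Put $L=b(p^r-1)$, so that $b\le L$ and $n=r+2L+3$. The set $f(\mathbb Z_p)$ is an invariant union of balls of depth at most $r+b\le n$. So $f$ is surjective, and it is bijective by Lemma 1(a).

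**Step 1. Let $B_0,\dots,B_q$ be balls with depths in $[r,n]$ and $f(B_l)=B_{l+1}$. Then neither of $B_0,B_q$ strictly contains the other.**

Otherwise put $g=f$ if $B_q\subsetneq B_0$, and $g=f^{-1}$ if $B_0\subsetneq B_q$. The set $Y=\bigcup B_l$ satisfies $g(Y)\subset Y$, so $Y=\mathbb Z_p$.

But $g^{\circ q}$ maps each $B_l$ into itself by a similarity of ratio less than $1$. Thus $\mu(g^{\circ qj}(Y))\to0$ as $j\to\infty$, contradicting surjectivity.

**Step 2. The integers $s_m(x)=v\big((f^{\circ m})'(x)\big)$ all lie in $[-L,L]$.**

This is clear if $b=0$. For $b>0$, take a counterexample $(x,m)$ with $m$ least. Write $x_l=f^{\circ l}(x)$ and $s_l=s_l(x)$. Consecutive $s_l$ differ by at most $b$. Since $s_j-s_i=s_{j-i}(x_i)$, the choice of $m$ shows that any two of $s_0,\dots,s_m$ differ by at most $L+b$.

Suppose $s_m<-L$. Call $j\in[0,m]$ a *record* if $s_j<s_l$ for all $0\le l<j$. Successive record values drop by at most $b$, so there are more than $p^r$ records. Two of them, $i<j$, satisfy $x_i\equiv x_j\pmod{p^r}$.

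For $i\le l\le j$, let $B_l$ be the ball around $x_l$ of depth $r+s_l-s_j$. These depths lie in $[r,r+L+b]$. By (5), $f(B_l)=B_{l+1}$ for $i\le l<j$. Also $B_i\subsetneq B_j$, contradicting Step 1.

If $s_m>L$, use instead the indices $i$ such that $s_i<s_l$ for all $i<l\le m$. Again there are more than $p^r$ of them, and two of them, $i<j$, satisfy $x_i\equiv x_j\pmod{p^r}$. The balls around $x_l$ of depth $r+s_l-s_i$ give $B_j\subsetneq B_i$, another contradiction.

**Step 3. Conclusion.**

Let $B=p^{r+L}\mathbb Z_p$. By (5) and Step 2, all $f^{\circ j}(B)$ are balls with depths in $[r,r+2L]$. By Step 1 they are pairwise equal or disjoint. Since $f$ is bijective, they form a cycle of some length $N$. By $(\mathrm T_n)$ they partition $\mathbb Z_p$.

Parametrize each of these balls as $a+p^dz$, with $z\in\mathbb Z_p$. By (5), the return map $f^{\circ N}:B\to B$ becomes a polynomial $g\in\mathbb Z_p[z]$.

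If $g$ were not transitive mod $p^3$, it would have a nonempty proper invariant union of classes mod $p^3$. The forward images under $f$ of the corresponding subset of $B$ would form a proper invariant union of balls of depth at most $r+2L+3=n$. This contradicts $(\mathrm T_n)$. So $g$ is minimal by (K2), and hence $f$ is minimal. ∎

## 5. Proof of Theorem C

We need an elementary case of Runge approximation.

**Lemma 2.** *Let the balls $B_i=c_i+p^{r_i}\mathbb Z_p$ form a finite partition of $\mathbb Z_p$. Given $g_i\in\mathbb Q_p[z]$ and $e\in\mathbb Z$, there is $g\in\mathbb Q[x]$ with $g(c_i+p^{r_i}z)-g_i(z)\in p^e\mathbb Z_p[z]$ for all $i$.*

*Proof.* Norm the ring $\prod_i\mathbb Q_p[z]$ by the largest absolute value of a coefficient. Embed $\mathbb Q_p[x]$ in it by $g\mapsto(g(c_i+p^{r_i}z))_i$. The closure $\mathcal R$ of $\mathbb Q[x]$ is a subring containing $\mathbb Q_p[x]$.

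If a ball $B$ is a union of some $B_i$, let $1_B$ be the corresponding idempotent. Clearly $1_{\mathbb Z_p}\in\mathcal R$. Suppose $1_B\in\mathcal R$, where $B$ has depth $m$ and is not itself one of the $B_i$. Take a child $B'$ of $B$ and a point $c\in B'$, and put
$$q=1-\big((x-c)/p^m\big)^{p-1}.$$
The $i$-th component of $q$ lies in $1+p\mathbb Z_p[z]$ if $B_i\subset B'$, and in $p\mathbb Z_p[z]$ if $B_i\subset B\setminus B'$. So $1_Bq^{p^\nu}\to1_{B'}$ as $\nu\to\infty$.

By induction every $1_{B_i}$ lies in $\mathcal R$. Hence so does $\sum_i1_{B_i}\,g_i((x-c_i)/p^{r_i})=(g_i)_i$. ∎

**(i)⇒(iii).** In Step 3 of the proof of B(2), the return map is conjugate to $z+1$ by (K2). So $f$ is conjugate to addition of $1$ on
$$\varprojlim\mathbb Z/Np^j\mathbb Z\cong\mathbb Z/m\mathbb Z\times\mathbb Z_p,$$
where $m$ is the prime-to-$p$ part of $N$.

**(iii)⇒(ii)** is clear, and **(ii)⇒(i)** follows from B(3).

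**(i)⇒(iv).** Adding an element of $p^n\mathbb Z_p[x]$ changes none of the data in B(2).

**(iv)⇒(i).** If $c$ is critical, its local degree is at least $3$ by B(3). Then $f+p^n(x-c)^2$ has local degree $2$ at $c$. By B(3) it is not minimal.

**The values of $m$.** Every finite partition of $\mathbb Z_p$ into balls arises by repeatedly replacing a ball by its $p$ children. So $N\equiv1\pmod{p-1}$, and therefore $m\equiv1\pmod{p-1}$. The conjugacy class determines $m$, as the largest order prime to $p$ of a finite cyclic factor.

Conversely, given such an $m$, partition $\mathbb Z_p$ into $m$ balls $B_0,\dots,B_{m-1}$. Apply Lemma 2 with $e=3+\max r_i$ and
$$g_i=c_{i+1}+p^{r_{i+1}}z\quad(i<m-1),\qquad g_{m-1}=c_0+p^{r_0}(z+1).$$
The resulting polynomial permutes the balls cyclically by similarities. Its return map lies in $z+1+p^3\mathbb Z_p[z]$, so it is conjugate to $z+1$ by (K2). This realizes $m$. ∎

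## 6. Proof of Theorem D

We renormalize by first-return maps, in the spirit of Rauzy induction, and fix one digit of the parameter at each step. Recurrent $p$-adic critical points were constructed earlier, for a different purpose, by Rivera-Letelier [RL].

### The polynomial

Put $k=2p-1$. Partition $\mathbb Z_p$ into $p-1$ balls of depth $1$ and $p$ balls of depth $2$. Write these as $C_i=c_i+p^{r_i}\mathbb Z_p$, with $c_i\in\mathbb Z$ and $0\le i<k$.

Let $Q=\prod(x-c_i)$. Since $v(c_i-c_j)<r_i$ for $j\ne i$, we have $Q(c_i+p^{r_i}z)\in q_iz(1+p\mathbb Z_p[z])$ for some $q_i\neq0$. By Lemma 2, choose $H\in\mathbb Q[x]$ with $H(c_i+p^{r_i}z)\in p^iq_i^{-k}(1+p\mathbb Z_p[z])$ for all $i$. Then $F=Q^kH$ satisfies
$$F(c_i+p^{r_i}z)=p^iz^ku_i(z),\qquad u_i\in1+p\mathbb Z_p[z].$$

For $j=km+i$ with $m\ge0$ and $0\le i<k$, put
$$C_j=c_i+p^{r_i+m}\mathbb Z_p,\qquad S_j=p^j\mathbb Z_p^\times.$$
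We have $k\equiv1\pmod{p-1}$ and $p\nmid k$. By Hensel's lemma, $z\mapsto z^ku_i(p^mz)$ therefore maps each nonzero residue class isometrically onto itself. Hence $F$ maps $C_j\setminus C_{j+k}$ onto $S_j$ by a similarity of ratio $p^{-j}/\operatorname{diam}C_j$.

It follows that $F$ maps $\mathbb Z_p\setminus\{c_0,\dots,c_{k-1}\}$ bijectively onto $\mathbb Z_p\setminus\{0\}$. Write $F^{-1}$ for the inverse of this bijection. The critical points are exactly the $c_i$. They have local degree $k$ and all map to $0$.

Put $f_t=F+t$ for $t\in\mathbb Z_p$. Each $f_t$ is surjective and not injective. It satisfies $(\mathrm I)$ by Lemma 1(a).

### The induction

We construct nested balls $V_n$ of depth $n$. For $n\le j<n+k$ we also construct integers $h_{n,j}\ge0$ and, for every $t\in V_n$, similarities $\psi^t_{n,j}:C_j\to V_n$. They will have the following properties.

* **(a)** The balls $E^t_{n,j}=\psi^t_{n,j}(C_j)$ partition $V_n$.
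* **(b)** We have $f_t^{\circ h_{n,j}}\circ\psi^t_{n,j}=\mathrm{id}$. For $0\le s\le h_{n,j}$, the map $f_t^{\circ s}$ is a similarity on $E^t_{n,j}$. The balls $f_t^{\circ s}(E^t_{n,j})$, over all these $j$ and $s$, form a partition $\mathcal P_n^t$ of $\mathbb Z_p$.
* **(c)** We have $|\psi^t_{n,j}(x)-\psi^{t'}_{n,j}(x)|\le|t-t'|/p$ for $t,t'\in V_n$ and $x\in C_j$.

For fixed $j$, the balls in (b) are the *floors* of *tower $j$*. Its base is $E^t_{n,j}$ and its top is $C_j$.

For $n=0$, take $V_0=\mathbb Z_p$, $h_{0,j}=0$, and the inclusion maps.

Suppose level $n$ is constructed. Each $E^t_{n,j}$ is a proper sub-ball of $V_n$, so it lies in a child of $V_n$. By (c), that child does not depend on $t\in V_n$. **Let $V_{n+1}$ be the child containing $E^t_{n,n}$.** Call $j$ *outer* if $E^t_{n,j}$ lies in a different child.

For $t\in V_n$, define
$$\theta_n^t(y)=\psi^t_{n,n}\big(F^{-1}(y-t)\big),\qquad y\in t+S_n.$$
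This is a similarity onto $\psi^t_{n,n}(C_n\setminus C_{n+k})$, of ratio $p^n\operatorname{diam}E^t_{n,n}\le1/p$. It satisfies
$$f_t^{\circ(h_{n,n}+1)}\circ\theta_n^t=\mathrm{id}.\tag{6}$$

Now let $t\in V_{n+1}$. Then $t+S_n=V_n\setminus V_{n+1}$, and the outer bases partition this set. For $n<j\le n+k$ define
$$\big(\psi^t_{n+1,j},\,h_{n+1,j}\big)=\begin{cases}\big(\psi^t_{n,n}|_{C_{n+k}},\ h_{n,n}\big)&\text{if }j=n+k,\\[2pt] \big(\theta_n^t\circ\psi^t_{n,j},\ h_{n,n}+1+h_{n,j}\big)&\text{if }j\text{ is outer},\\[2pt] \big(\psi^t_{n,j},\ h_{n,j}\big)&\text{otherwise}.\end{cases}$$

*Property (a).* The bases of the first two kinds partition $E^t_{n,n}$. Those of the third kind partition the rest of $V_{n+1}$.

*Property (b).* This subdivision of $E^t_{n,n}$ cuts tower $n$ into columns. The column with top $C_{n+k}$ becomes tower $n+k$. The top of each other column is mapped by $f_t$, as a similarity, onto an outer base $E^t_{n,j}$. That column followed by the old tower $j$ is the new tower $j$. The remaining towers are unchanged. With (6), this gives (b).

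*Property (c).* Only an outer $j$ needs checking. For $t,t'\in V_{n+1}$, put $y=\psi^t_{n,j}(x)-t$ and $y'=\psi^{t'}_{n,j}(x)-t'$. Both lie in $S_n$, and $|y-y'|\le|t-t'|$. The ratio of $\theta_n^t$ and (c) at level $n$ give
$$|\psi^t_{n,n}(F^{-1}y)-\psi^t_{n,n}(F^{-1}y')|\le\frac{|y-y'|}p,\qquad|\psi^t_{n,n}(F^{-1}y')-\psi^{t'}_{n,n}(F^{-1}y')|\le\frac{|t-t'|}p.$$
The ultrametric inequality gives (c) at level $n+1$.

This completes the induction. Let $t_*$ be the unique point of $\bigcap V_n$.

### No other parameter is minimal

Let $t\in V_n\setminus V_{n+1}$. Then $V_{n+1}\subset t+S_n$, and $\theta_n^t$ contracts $V_{n+1}$ into $E^t_{n,n}\subset V_{n+1}$. By (6), its fixed point is periodic for $f_t$. So $f_t$ is not minimal.

### The parameter $t_*$ is minimal

Put $f=f_{t_*}$ and omit the superscript $t_*$. At level $n$, every top $C_j$ maps into $t_*+p^n\mathbb Z_p=V_n$. By (b), every orbit therefore enters every $V_n$.

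Let $Y$ be a nonempty clopen set with $f(Y)\subset Y$. It meets every $V_n$, so it contains $t_*$. Being open, it contains some $V_n$. It then contains all floors of level $n$, so $Y=\mathbb Z_p$.

Thus every $(\mathrm T_n)$ holds. Since $(\mathrm I)$ holds and $p\nmid k$, Theorem B(1) shows that $f$ is minimal.

### The subshift

A floor of tower $j$ remains a floor of tower $j$ up to level $j$. At the next step it is cut into at least two balls. So every member of $\mathcal P_n$ is properly subdivided in $\mathcal P_{n+k}$, and the largest diameter in $\mathcal P_n$ tends to $0$.

The itinerary of a point $x$ with respect to $\mathcal P_n$ determines the member of $\mathcal P_{n+1}$ containing $x$. Indeed, only tower $n$ is cut. If $x$ lies in that tower, its column is determined by the base it enters just after leaving the top $C_n$.

Apply this along the whole orbit and induct on $n$. Two points with the same $\mathcal P_0$-itinerary lie in the same member of every $\mathcal P_n$, so they are equal.

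The itinerary map $\mathbb Z_p\to\{0,\dots,k-1\}^{\mathbb N}$ is therefore continuous and injective. It conjugates $f$ to the shift on its compact image. ∎

## References

[An] V. Anashin, *Uniformly distributed sequences of p-adic integers, II*, Discrete Math. Appl. 12 (2002), 527–590.

[Be] R. L. Benedetto, *p-adic dynamics and Sullivan's no wandering domains theorem*, Compositio Math. 122 (2000).

[DP] F. Durand, F. Paccaut, *Minimal polynomial dynamics on the set of 3-adic integers*, Bull. London Math. Soc. 41 (2009). Numbering as in arXiv:1208.2016.

[DS] H. Diao, C. E. Silva, *Digraph representations of rational functions over the p-adic numbers*, arXiv:0909.4130.

[DZ] D. L. DesJardins, M. E. Zieve, *On the structure of polynomial mappings modulo an odd prime power*, arXiv:math/0103046.

[GL] G. Goffer, W. Lederle, *Conjugacy and dynamics in almost automorphism groups of trees*, arXiv:1911.01974.

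[J1] S. Jeong, *Ergodic functions over $\mathbb Z_p$*, J. Number Theory 232 (2022).

[J2] S. Jeong, *Ergodicity for uniformly differentiable modulo p functions on $\mathbb Z_p$*, arXiv:2112.11012.

[JKKK] S. Jeong, D. Ko, Y. Kwon, Y. Kwon, *Minimality criteria for convergent power series over $\mathbb Z_p$ and rational maps with good reduction on the projective line over $\mathbb Q_p$*, Dynamical Systems (2022).

[KKS] D. Kim, Y. Kwon, K. Song, *Minimality of 5-adic polynomial dynamical systems*, arXiv:1809.01363.

[KST] S. Kolyada, Ľ. Snoha, S. Trofimchuk, *Noninvertible minimal maps*, Fund. Math. 168 (2001).

[La] M. V. Larin, *Transitive polynomial transformations of residue class rings*, Discrete Math. Appl. 12 (2002), 127–140.

[LW] A. Le Boudec, P. Wesolek, *Commensurated subgroups in tree almost automorphism groups*, arXiv:1604.04162.

[MMW] G. L. Mullen, A. Muratović-Ribić, Q. Wang, *On coefficients of powers of polynomials and their compositions over finite fields*, arXiv:1503.07487.

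[RL] J. Rivera-Letelier, *Wild recurrent critical points*, J. London Math. Soc. 72 (2005).
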